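# The Time Minimal Synthesis for a Spin 1/2 Particle at Every Field Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-level quantum system with levels $\pm E$, driven by one real field of amplitude at most $M$, and the problem of reaching each point of the Bloch sphere from an eigenstate in minimum time. For $M<E$, Boscain and Mason reduced the population inversion problem to at most eight candidates. Mason, Salmoni, Boscain and Chitour then described the optimal synthesis in the limit $M/E\to0$.

Here we solve the problem for every $M<E$. The optimal inversions have exactly $\lceil \pi/(2\alpha)\rceil-1$ switchings, where $\alpha=\arctan(M/E)$, and an explicit inequality decides which candidates are optimal. This proves a conjecture of Boscain and Mason. We also determine where every extremal loses optimality, the whole cut locus, and the exact values of $\alpha$ at which the synthesis changes shape. For $M\ge E$ we establish the shape of the synthesis in the two regions where it had been obtained numerically.

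## 1 Introduction

### 1.1 Preliminaries

Population transfer between two levels should be fast, since relaxation acts during the whole transfer. The simplest model with a bounded field and without the rotating wave approximation is
$$i\dot\psi=\begin{pmatrix}-E&\Omega(t)\\ \Omega(t)&E\end{pmatrix}\psi,\qquad \Omega(t)\in[-M,M].$$
Its extremals, the trajectories satisfying the Pontryagin Maximum Principle (PMP), are known. The difficulty is global: one must decide how long each of them stays optimal.

### 1.2 The control problem on the Bloch sphere

We use the normalization of [2]. Put $\alpha=\arctan(M/E)$, $c=\cos\alpha$, $\sigma=\sin\alpha$, and multiply time by $2\sqrt{E^2+M^2}$. On the Bloch sphere the system becomes
$$\dot y=(u\sigma,0,c)\times y,\qquad |u|\le1. \tag{1}$$
The fields $X^\pm$ corresponding to $u=\pm1$ are unit speed rotations about $\omega_\pm=(\pm\sigma,0,c)$. The eigenstates are $P_N=(0,0,1)$ and $P_S=-P_N$. The map $J=\mathrm{diag}(-1,-1,1)$ sends trajectories with control $u$ to trajectories with control $-u$.

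**Problem (P).** *For each point of the sphere, find all the trajectories of (1) reaching it from $P_N$ in minimum time.*

Optimal trajectories exist [2, Proposition 1]. We write $B_t$ for an arc of duration $t$ with $u\equiv1$ or $u\equiv-1$. The *cut locus* is the set of points reached by more than one optimal trajectory.

### 1.3 Purpose of the paper

We solve (P) for every $\alpha<\pi/4$ and complete its solution for $\alpha\ge\pi/4$. The proofs use no expansion in $\alpha$ and no numerical simulation. They rest on three observations:

- With a suitable parameter, all the arcs of all the extremals are given by one formula.
- In suitable coordinates on a half-sphere, bang arcs are horizontal or vertical segments.
- The comparison of the extremals passing on the two sides of $P_S$ reduces to an elementary inequality.

Section 2 recalls earlier work and Section 3 states the results. Appendix A contains the tools and Appendix B the proofs.

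## 2 History of the problem and known facts

Boscain and Chitour [1] showed that for $\alpha<\pi/4$ the extremals have the form $B_sB_v\cdots B_vB_{s'}$, with $v$ an explicit function of $s$. They asked which switching curves are locally optimal, and what the synthesis looks like near $P_S$. They conjectured answers **C1** and **C2**, reproduced in [2, Section 2]. According to **C2** there are three patterns A, B, C, depending on the remainder in the division of $\pi$ by $2\alpha$.

Boscain and Mason [2] solved (P) for $\alpha\ge\pi/4$ outside two regions $\Omega^\pm_{\rm nasty}$, where the global picture was found numerically. For $\alpha<\pi/4$ they showed that the optimal trajectories to $P_S$ are among at most eight candidates, of TYPE-1 ($s+s'=v$) or TYPE-2 ($s=s'$). Let $m$ and $\mathtt R$ be the integer and fractional parts of $\pi/(2\alpha)$. For large $m$ they proved that the TYPE-1 candidates are optimal when $0<\mathtt R\le r_1(m)$ and do not exist when $\mathtt R>r_2(m)$. The number $r_1(m)$ was not explicit, and they conjectured that one can take $r_1=r_2$.

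The closest result to ours is that of Mason, Salmoni, Boscain and Chitour [3], who expand the extremal front in powers of $\alpha$. For $\alpha$ small enough they obtain the three patterns of **C2** and their rescaled limits. They locate the transition between B and C to leading order, at $\mathtt R\sim\pi\alpha/4$, and they disprove **C1**.

Evangelakos, Paspalakis and Stefanatos [4] made the analogous selection between two types of candidates in a different problem, where the field is nonnegative and the target is a uniform superposition. Other targets, and gates, are studied in [5].

## 3 Main results

For $\chi\in[-\alpha,\alpha]$ with $\tan\alpha\cos\chi<1$, which is no restriction if $\alpha<\pi/4$, define
$$w=\frac{c}{\cos\chi},\quad h=\sqrt{1-w^2},\quad \sin\eta=\tan\alpha\cos\chi,\quad \sin\varphi=\frac{\sin\chi}{\sigma},\quad \cos\frac v2=-\frac{h\sin\eta}{c}, \tag{2}$$
with $\eta\in[\alpha,\pi/2[$, $|\varphi|\le\pi/2$ and $v\in[\pi,2\pi[$. The *extremal $\chi$* starts with $u=1$ or $u=-1$ and switches at the times
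$$t_k=\varphi+(k-\tfrac12)v,\qquad k\ge1 .$$
By Lemma 1, for $\alpha<\pi/4$ there are no other extremals. The values $\chi=\pm\alpha$ describe the same pair of abnormal extremals, with the numbering of the switchings shifted by one.

Let $Z_k(\chi)$ be the $k$-th switching point, with the initial sign chosen so that this switching goes from $-1$ to $+1$. Put
$$\Psi_k=\chi+2k\eta,\qquad p_k=w\cos\Psi_k,\qquad D_k=\sin2k\eta-2k\tan\eta\,\sin\chi\,\sin\Psi_k .$$
From now on $m$ and $a_m$ are defined by
$$\frac{\pi}{2m+2}\le\alpha<\frac{\pi}{2m},\qquad a_m=\arctan\Big(\sin\frac{\pi}{2m}\Big).$$

### 3.1 Optimal trajectories reaching the south pole for $\alpha<\pi/4$

**Theorem 1.** *Let $\alpha<\pi/4$. Every optimal trajectory from $P_N$ to $P_S$ has exactly $m$ switchings.*

**(i)** *If $\alpha\le a_m$, the equation $\chi+m\eta(\chi)=\pi/2$ has a unique solution. It lies in $[0,\alpha]$ and we denote it by $\chi^-=\chi^+$. The optimal trajectories are the two extremals with this parameter. They are of TYPE-2, and the minimum time is $mv+2\varphi$.*

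**(ii)** *If $\alpha>a_m$, let $\chi^\pm=\pm\arccos\big(\cot\alpha\,\sin\frac{\pi}{2m}\big)$. The optimal trajectories are the four extremals $\chi^\pm$. They are of TYPE-1, and the minimum time is*
$$m\pi+2m\arccos\frac{\cos(\pi/2m)}{\cos\alpha}.$$

Thus the TYPE-1 candidates are optimal whenever they exist, and the conjecture of [2] holds for every $m\ge2$, with $r_1(m)=r_2(m)=\pi/(2a_m)-m$. At $\alpha=a_m$ the two types merge.

### 3.2 Optimal synthesis for $\alpha<\pi/4$

Let $b_m$ be the unique root in $]\frac{\pi}{2m+2},\frac{\pi}{2m+1}[$ of
$$\cot\big((2m+1)b\big)+\cot b+(2m+2)\tan b=0. \tag{3}$$
We shall see that $b_m<a_m$. We distinguish three cases:
$$\textbf{A: }\ \tfrac{\pi}{2m+2}\le\alpha<b_m,\qquad \textbf{B: }\ b_m\le\alpha\le a_m,\qquad \textbf{C: }\ a_m<\alpha<\tfrac{\pi}{2m}.$$
In Case A, let $\xi$ be the unique zero of $D_{m+1}$ in $]-\alpha,0[$. In Cases B and C put $\xi=-\alpha$, so that $Z_{m+1}(\xi)=(-\sin2m\alpha,0,\cos2m\alpha)$. In Case C, let $\zeta$ be the unique zero of $D_m$ in $]\chi^-,0[$.

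**Theorem 2.** *Let $\alpha<\pi/4$. There is a simple arc $K$ from $Z_{m+1}(\xi)$ to $P_S$ and, in Case C only, a simple arc $K'$ from $Z_m(\zeta)$ to $Z_m(\chi^+)$, with the properties below. Their interiors are $\mathcal C^1$ and lie in $\{y_2<0\}$. Let $\mathcal K$ be the union of these arcs and their images under $J$, with the final endpoints of $K'$ and $JK'$ removed.*

**(a)** *Every extremal is optimal until it first meets $\mathcal K$, and no longer.*

**(b)** *The cut locus consists of $P_S$, the interiors of these arcs and, in Case C, the last bang arcs of the two extremals $\chi^+$ up to $P_S$. Each of its points other than $P_S$ is reached by exactly two optimal trajectories.*

**(c)** *The largest number of switchings of an optimal trajectory is $m+1$ in Case A, and $m$ in Cases B and C.*

The arcs $K,K'$ are not given in closed form. Each of their points is the unique zero of an explicit monotone function of one variable (Section B.4).

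**Remark 1.** These are the three patterns of **C2**. That conjecture also asserts that pattern C requires $\pi-2m\alpha<\alpha$. This is true for $m\ge3$, by (11) below. It fails for $\arctan(1/\sqrt2)<\alpha\le\pi/5$.

As in [1, 2], let $C_k^\pm$ be the curves of $(k+1)$-th switching points, here taken for $|\chi|<\alpha$. Such a curve is *locally optimal* if its tangent vector is never of the form $\mu_+X^++\mu_-X^-$ with $\mu_+\mu_-\ge0$. The following criterion replaces **C1**.

**Corollary 1.** *For $\alpha<\pi/4$ and $1\le k\le m$, the curves $C_k^\pm$ are locally optimal if and only if $\tan\alpha<\sin\frac{\pi}{2k+2}$.*

### 3.3 The synthesis in $\Omega^\pm_{\rm nasty}$ for $\alpha\ge\pi/4$

In our notation $\Omega^-_{\rm nasty}=\{y_2<0,\ y\cdot\omega_+<-c,\ y\cdot\omega_-<c\}$, and $\Omega^+_{\rm nasty}$ is its image under $J$. Put $\chi^\pm=\pm\arccos(\cot\alpha)$. If $\alpha<\arcsin 2^{-1/4}$, the bifurcation value found in [2], let $\xi$ be the unique zero of $D_2$ in $]-\alpha,\chi^-[$. Otherwise put $\xi=-\alpha$.

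**Theorem 3.** *Let $\alpha\ge\pi/4$. The cut locus in $\Omega^-_{\rm nasty}$ is the interior of a single arc from $Z_2(\xi)$ to $P_S$. It is $\mathcal C^1$, and each of its points is reached by exactly two optimal trajectories. An extremal $\chi\in\,]-\alpha,\chi^-[$ is optimal at its second switching if and only if $\chi\le\xi$.*

### 3.4 Comparison with earlier results

In the original units, Theorem 1 gives the minimum inversion time
$$\frac{m}{\sqrt{E^2+M^2}}\left[\frac\pi2+\arccos\Big(\sqrt{1+M^2/E^2}\,\cos\frac{\pi}{2m}\Big)\right]\qquad\text{for }\ \sin\frac{\pi}{2m}\le\frac ME<\tan\frac{\pi}{2m}.$$
Setting $m=1$ gives the value $\pi/\sqrt{E^2+M^2}$ found in [2] for $M\ge E$. As $m\to\infty$ we have $\pi/(2a_m)-m\sim\pi a_m/4$, in agreement with [3].

## Appendix A. Extremals and two tests of non-optimality

### A.1 The extremals

Identify the covector of the PMP with a unit tangent vector $\lambda$, and put $L=y\times\lambda$. Then $L$ solves (1), $u=\operatorname{sign}L_1$ where $L_1\ne0$, and the Hamiltonian $h=cL_3+\sigma|L_1|$ is constant. Since $L_3(0)=0$, we have $0\le h\le\sigma$. In particular $h<c$ if $\alpha<\pi/4$.

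Put $n=(c,0,-\sigma)$ and $e_2=(0,1,0)$. Let $\Gamma_k(\chi)$ be the arc between $t_k$ and $t_{k+1}$, with $J$ applied if necessary so that its control is $+1$. The next lemma puts in explicit form the rotation structure used in [1, 2]; the angle $\theta(s)$ of [2] is $4\eta$.

**Lemma 1.** *The extremals with $h<c$ are those defined by (2). With $\bar t=\varphi+kv$, along $\Gamma_k(\chi)$ one has*
$$\begin{gathered}L=h\omega_++w\big(\cos(t-\bar t)\,n+\sin(t-\bar t)\,e_2\big),\\ y\cdot\omega_+=p_k,\qquad y\cdot n+iy_2=-(h\cos\Psi_k+i\sin\Psi_k)\,e^{i(t-\bar t)} .\end{gathered}\tag{4}$$
*This arc goes from $Z_k$ to $JZ_{k+1}$, where*
$$Z_k=\Big(-\sin(\Psi_k-\eta),\ \tfrac hc\cos(\Psi_k-\eta),\ \tfrac{w\cos\eta}{c}\cos(\Psi_k-\eta)\Big). \tag{5}$$

**Proof.** At a zero of $L_1$ we have $L_3=h/c<1$, so $\dot L_1=-cL_2\neq0$. Hence the control is bang-bang.

Put $w=\sqrt{1-h^2}$ and $\sin\eta=\sigma/w$. On an arc with $u=1$, $L$ has the form (4) for some $\bar t$. Then $L_1=h\sigma+wc\cos(t-\bar t)$ is positive for $|t-\bar t|<v/2$, where
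$$e^{iv/2}=(-h\sin\eta+i\cos\eta)/c .$$
Since $y\perp L$, we can write $y(\bar t)=\cos\Psi\,(w\omega_+-hn)-\sin\Psi\,e_2$ for some $\Psi$. This gives the second line of (4) with $\Psi$ in place of $\Psi_k$. Substitution yields
$$y(\bar t\pm v/2)=\Big(\pm\sin(\Psi\pm\eta),\ \mp\tfrac hc\cos(\Psi\pm\eta),\ \tfrac{w\cos\eta}c\cos(\Psi\pm\eta)\Big).$$
So the image under $J$ of the next arc has the same form, with $\Psi+2\eta$ and $\bar t+v$.

On the initial arc call $\chi$ the value of $\Psi$. The condition $y(0)=P_N$ means $w\cos\chi=c$ and $h\cos\chi+i\sin\chi=\sigma e^{i\bar t}$. Hence $|\chi|\le\alpha$ and $\bar t=\varphi$. ∎

Differentiating (2) with respect to $\chi$ gives
$$\eta'=-\tan\eta\tan\chi,\qquad h\varphi'=1,\qquad hv'=2\eta',\qquad p_k'=-\frac{c\,D_k}{\cos^2\chi}. \tag{6}$$
The vector $\partial_\chi y$ is a sum of multiples of $X^+-X^-$, transported from the switching points, and $\lambda$ annihilates each of them. Therefore, in the variables $(\chi,t)$,
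$$\lambda\cdot dy=h\,dt. \tag{7}$$

### A.2 Coordinates on a half-sphere

Put $p=y\cdot\omega_+$ and $q=y\cdot\omega_-$. Then
$$X^+p=X^-q=0,\qquad X^+q=-X^-p=2\sigma c\,y_2 . \tag{8}$$
The coordinates $(p,q)$ identify $\Sigma=\{y_2\le0\}$ with a filled ellipse. In it, $X^+$ moves down the vertical chords and $X^-$ moves right along the horizontal chords. A whole chord takes time $\pi$.

We have $P_S=(-c,-c)$ and $Z_k=(p_k,p_{k-1})$. Moreover $p<-c$ implies $q>-c$, because the caps $\{p\le-c\}$ and $\{q\le -c\}$ meet only at $P_S$.

The lower end of a vertical chord, its *exit point*, is
$$e(\theta)=(\sin\theta,0,\cos\theta),\qquad\theta=\alpha+\arccos p .$$
Notice that $e(\pi+d)=Je(\pi-d)$.

Let $h>0$, so that $v>\pi$. Then $\Gamma_k(\chi)$ contains its exit point if it starts in $\{y_2<0\}$ or ends in $\{y_2>0\}$. Let $\Phi(x)$ be the continuous argument of $h\cos x+i\sin x$ with $\Phi(0)=0$, so that $\Phi(\chi)=\varphi$. If $0<\Psi_k<2\pi$, the exit time $W$ satisfies, by (4) and (7),
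$$W=\varphi+kv+\pi-\Phi(\Psi_k),\qquad \frac{dW}{d\theta}=\frac{L_2}{h}=\frac wh\sin\Phi(\Psi_k). \tag{9}$$
The derivative is taken along the family of arcs, where $D_k\ne0$. Thus $W$ increases with $\theta$ where $\Psi_k<\pi$. In that range $W$ also extends continuously to the abnormal arcs.

### A.3 Two tests

The first test is Sussmann's envelope argument [6]. The second is the usual comparison of times in the plane (see [7]).

**Lemma 2.** **(a)** *If $D_k(\chi)<0<D_{k-1}(\chi)$ and $Z_k(\chi)$ is interior to $\Sigma$, the extremal $\chi$ is not optimal at $t_k$.*

**(b)** *Let $\pi-\alpha<\theta\le\pi$. A trajectory that arrives at $e(\theta)$ with $u=1$ and leaves with $u=-1$ is not optimal.*

**Proof.** (a) By (6) and (8), near $\chi$ we have $Z_k'=\mu_+X^++\mu_-X^-$ with $\mu_\pm>0$. By (7), $t_k'=\mu_++\mu_-$. So the curve $Z_k$, parametrized by $t_k$, is a trajectory with $|u|<1$.

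Follow an extremal with slightly smaller parameter until its $k$-th switching, and then follow this curve. We reach $Z_k(\chi)$ at time $t_k(\chi)$. This trajectory is not extremal: $|u|<1$ on an interval forces $L_1=L_2=0$ and so $y_3=0$, whereas $y_3<0$ by (5).

(b) Near $e(\theta)$ the trajectory stays in $\Sigma\cap\{y_3<0\}$, going down and then right along two sides of a small rectangle contained in $\Sigma$. Use the other two sides instead. This decreases $|y_3|$ at each value of $y_1$. Since $dt=dy_1\big/\big(c\sqrt{1-y_1^2-y_3^2}\big)$, it decreases the time. ∎

## Appendix B. Proofs of the main results

Until Section B.5 we assume $\alpha<\pi/4$. Then $m\ge2$ and $|\chi|+\eta<\pi/2$. By (6), $t_1$ is strictly increasing in $\chi$.

### B.1 The signs of $D_k$

We use the identities
$$\begin{aligned}p_k+c&=2w\cos k\eta\,\cos(\chi+k\eta),\\ D_k&=2\cos k\eta\,(\sin k\eta-k\tan\eta\cos k\eta)+2k\tan\eta\,\cos^2(\chi+k\eta).\end{aligned}\tag{10}$$

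**Lemma 3.** **(a)** *If $k\ge1$ and $k\eta\le\pi/2$, then $D_k>0$, unless $k\eta=\pi/2$ and $\chi=0$.*

**(b)** *Let $\chi<0$ and $\pi\le2k\eta<2\pi$. If $D_k\ge0$ then $\Psi_k<\pi$. If $D_k=0$ then $D_k'<0$.*

**Proof.** (a) Use (10). For $k\ge2$ and $k\eta<\pi/2$ the first term is positive, since $\tan k\eta>k\tan\eta$. In the other cases it vanishes and the second term is positive.

(b) The definition of $D_k$ shows that $D_k\ge0$ forces $\sin\Psi_k>0$. Write
$$D_k=Q\sin\chi\sin\Psi_k,\qquad Q=\cot\chi-\cot\Psi_k-2k\tan\eta,$$
and put $\nu=\tan\eta\tan\chi<0$. By (6),
$$Q'=-\cot^2\chi+(1-2k\nu)\cot^2\Psi_k+2k\nu\tan^2\eta .$$
At a zero of $Q$ we have $\cot\Psi_k=(1-2k\nu)\cot\chi$. Hence
$$Q'=\cot^2\chi\,\big[(1-2k\nu)^3-1+2k\nu^3\big]=-2k\nu\cot^2\chi\,\big[3-6k\nu+(4k^2-1)\nu^2\big]>0 .$$
As $\sin\chi\sin\Psi_k<0$, we get $D_k'<0$. ∎

**The thresholds.** We first note that
$$\tan\frac{\pi}{j+1}<\sin\frac\pi j\qquad(j\ge6). \tag{11}$$
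Indeed, with $x=\pi/(j+1)$,
$$\tan x-\sin x\le\frac{x^3}{2\cos x}<\frac{x^2}{\pi}\cos\frac\pi j<\sin\frac\pi j-\sin x,$$
because $\pi x<3/2\le2\cos x\cos(\pi/j)$. It follows that
$$(m-1)\eta<\pi/2 . \tag{12}$$
For $m\ge4$ use $\sin\eta<\tan\frac\pi{2m}$ and (11). For $m=2,3$ it is immediate.

On $[\frac\pi{2m+2},\frac\pi{2m+1}[$, the left side of (3) has derivative at most $(2m+2)(\sec^2b-\csc^2b)<0$. It goes from a positive value to $-\infty$, so $b_m$ is well defined. For $m\ge3$, (11) gives $b_m<\frac{\pi}{2m+1}<a_m$. For $m=2$, the left side of (3) equals $-7\sqrt2$ at $a_2$, so again $b_2<a_2$.

Next,
$$D_{m+1}(-\alpha)=\sin(2m+2)\alpha+(2m+2)\,\sigma\tan\alpha\,\sin(2m+1)\alpha .$$
This is negative if $(2m+1)\alpha\ge\pi$. Otherwise it has the sign of the left side of (3) at $b=\alpha$. So it is positive exactly in Case A.

**The parameters $\chi^\pm,\zeta,\xi$.** If $\alpha\le a_m$, then $m\eta\le\pi/2$ for all $\chi$, so $p_m$ is strictly decreasing. The equation $\chi+m\eta=\pi/2$ has a solution in $[0,\alpha]$ by the intermediate value theorem. It is unique because it implies $p_m=-c$.

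If $\alpha>a_m$, then $m\eta>\pi/2$ exactly on $]\chi^-,\chi^+[$, and $p_m(\chi^\pm)=-c$. Since $D_m(\chi^-)>0>D_m(0)$, Lemma 3 shows that $\zeta$ is well defined, and that $D_m$ changes sign there from $+$ to $-$.

Put $\chi_*=\min(\chi^-,0)$. On $[-\alpha,\chi_*]$ we have $\pi\le2(m+1)\eta<2\pi$. Also $D_{m+1}(\chi_*)<0$. This is clear if $\chi_*=0$, and otherwise it follows from $\Psi_{m+1}=\pi+2\eta+\chi>\pi$. By Lemma 3(b), $\xi$ is well defined, and $D_{m+1}$ is positive on $[-\alpha,\xi[$ and negative on $]\xi,\chi_*]$.

### B.2 Three families of arcs and two gaps

Order the indices $(k,\chi)$, $k\ge1$, lexicographically, identifying $(k,\alpha)$ with $(k+1,-\alpha)$. The initial arc of any extremal is, up to $J$, part of $\Gamma_1(-\alpha)$. Consider the families
$$\mathcal F_0:\ (k,\chi)\le(m,\chi^-),\qquad \mathcal F_1:\ (m,\chi^+)<(k,\chi)\le(m+1,\xi),\qquad \mathcal F_2:\ k=m,\ \chi^-<\chi\le\zeta,$$
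the last one in Case C only.

By Section B.1, $p_k$ is strictly decreasing along each family. Along $\mathcal F_0$ it goes from $c$ to $-c$. Hence $\Psi_k<\pi$ before the last index of $\mathcal F_0$, since $\Psi_k=\pi$ would give $p_k\le-c$.

Along $\mathcal F_1$ and $\mathcal F_2$ it decreases from $-c$, and we call these arcs *deep*. A circle $p=\text{const}\le-c$ lies within distance $2\alpha$ of $P_S$. So, by (5), the deep arcs and the arcs $\Gamma_m(\chi^\pm)$ start in the interior of $\Sigma$ whenever $h>0$.

The *gaps* are $I=\,]\xi,\chi^-[$, for which we set $k=m+1$, and, in Case C, $I'=\,]\zeta,\chi^+[$, for which we set $k=m$. Every extremal falls in exactly one of three classes: it has parameter $\chi^\pm$; it follows arcs of $\mathcal F_0$ and then a deep arc; or its parameter is in a gap.

In a gap, $(k-1)\eta\le\pi/2<k\eta$. By (5), (10) and Section B.1, the following hold there.

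- **(G1)** $Z_k(\chi)$ is interior to $\Sigma$, the index $(k-1,\chi)$ is in $\mathcal F_0$, and $D_{k-1}>0$.
- **(G2)** $D_k<0$ if $\chi\le0$, and $p_k>-c$ if $\chi\ge0$.

Just before $t_k$ the extremal therefore runs along a horizontal segment $\ell_\chi$, from $\partial\Sigma$ to $Z_k(\chi)$. Its height $q=p_{k-1}(\chi)$ lies strictly between $-c$ and $p_{m-1}(\chi^-)$. So the point $(-c,q)$ is on $\Gamma_m(\chi^-)$, strictly between its starting point and $P_S$.

### B.3 The deep arcs and the proof of Theorem 1

For $\theta\in[\pi-\alpha,\pi]$ let $V(\theta)$ be the time at which the arc of $\mathcal F_0$ with $p=\cos(\theta-\alpha)$ exits at $e(\theta)$. This arc does contain its exit point, since $\pi/2<\Psi_k\le\pi$ gives $y_2>0$ at its end when $h>0$. By (9), $V$ is continuous and strictly increasing. By symmetry, $e(\pi+d)$ can be reached in time $V(\pi-d)$.

**Lemma 4.** *If $(2m+1)\alpha\ge\pi$, the deep arc $\Gamma_m(\alpha)$ is not optimal beyond its initial point. Every other deep arc exits at a point $e(\pi+d)$, $0<d<\alpha$, at a time $W>V(\pi-d)$, and so is not optimal there.*

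**Proof.** The first claim is Lemma 2(b) with $\theta=2m\alpha$, after applying $J$. In the limiting case $(2m+1)\alpha=\pi$ the arc is stationary.

On $\mathcal F_2$ we have $\Psi_m<\pi$ by Lemma 3(b). Hence $W>V(\pi)>V(\pi-d)$.

Along $\mathcal F_1$, $d$ increases from $0$. The difference $W-V(\pi-d)$ is continuous and tends to $0$ as $d\to0$, by (9). It is strictly increasing wherever $\Psi_k<\pi$, which includes all the arcs with $k=m+1$. It is therefore enough to prove that it is positive on the arcs $(m,\hat\chi)$ such that
$$\chi^+<\hat\chi<\alpha,\qquad \Psi_m(\hat\chi)=\pi+\hat x,\qquad \hat x\ge0.$$
For such an arc, $\hat x\le\hat\chi$ and $w(\hat\chi)\cos\hat x=\cos(\alpha-d)$. Moreover $p_m(\hat\chi)>p_m(\alpha)$ gives $d<\pi-2m\alpha$.

*Step 1: the competing arc.* For $\chi\in[-\alpha,\chi_*]$ put
$$x(\chi)=\arccos\frac{\cos(\alpha+d)}{w},\qquad g(\chi)=\Psi_m+x-\pi .$$
The function $g$ has the sign of $-\cos(\alpha+d)-p_m$, which is strictly increasing. We have $g(-\alpha)=2m\alpha+d-\pi<0$.

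We claim that $g(\chi_*)>0$. If $\chi_*=\chi^-$, this follows from $p_m=-c$. If $\chi_*=0$, then
$$\cos(\hat\chi-\hat x)\ge\frac{\cos\hat\chi}{\cos\hat x}=\frac{c}{\cos(\alpha-d)}>\frac{\cos(\alpha+d)}{c}=\cos x(0),$$
and so $g(0)>2m\eta(\hat\chi)+\hat\chi-\hat x-\pi=0$.

Thus $g$ changes sign once, from $-$ to $+$, at some $\check\chi$. The arc $(m,\check\chi)$ is the one that defines $V(\pi-d)$.

*Step 2: its time is a minimum.* On $]-\alpha,\chi_*]$ put
$$\Theta(\chi)=\varphi+mv+\Phi(x)-g/h .$$
By (9), $\Theta(\check\chi)=V(\pi-d)$. Since $h\cos x+i\sin x=\sin(\alpha+d)\,e^{i\Phi(x)}$, the total derivative of $\Phi(x)$ with respect to $\chi$ is $x'/h$. Together with (6) this gives $\Theta'=gh'/h^2$. As $h'>0$ for $\chi<0$, the function $\Theta$ is minimal at $\check\chi$. Since $-\hat\chi\in\,]-\alpha,\chi_*[$, we obtain
$$V(\pi-d)\le\Theta(-\hat\chi).$$

*Step 3: comparison at equal $h$.* The quantities $h,w,\eta,v$ are the same at $\pm\hat\chi$. Fix these values, and consider the odd function $j(z)=z-h\Phi(z)$. Then
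$$\begin{aligned}hW&=\pi-m(2\eta-hv)-j(\hat\chi)+j(\hat x),\\ h\,\Theta(-\hat\chi)&=\pi-m(2\eta-hv)+j(\hat\chi)-j\big(x(-\hat\chi)\big).\end{aligned}$$
Put $\Lambda(\rho)=j\big(\arccos(\cos\rho/w)\big)$. Subtracting,
$$h\big(W-\Theta(-\hat\chi)\big)=\Lambda(\alpha+d)+\Lambda(\alpha-d)-2\Lambda(\alpha).$$
At $z=\arccos(\cos\rho/w)$ we have $\Phi'(z)=h/\sin^2\rho$ and $dz/d\rho=\sin\rho/\sqrt{\sin^2\rho-h^2}$. Hence
$$\Lambda'(\rho)=\sqrt{1-h^2/\sin^2\rho}\,.$$
Since $\sin(\alpha+b)>\sin(\alpha-b)$ for $0<b\le d$, the second difference above is positive. Therefore $W>\Theta(-\hat\chi)\ge V(\pi-d)$. ∎

**Proof of Theorem 1.** An arc through $P_S$ has $p_k=-c$. Consider an extremal that is optimal up to $P_S$. It cannot be in the class with a deep arc: its earlier arcs have $p>-c$, and Lemma 4 applies to the deep one.

Suppose that its parameter is in a gap. The arcs before $\Gamma_k$ miss $P_S$, so the extremal is optimal at $t_k$. Lemma 2(a) and (G2) give $\chi>0$ and $p_k>-c$. Thus $\Gamma_k$ also misses $P_S$, and $\ell_\chi$ crosses the chord $p=-c$. From the crossing point, $P_S$ can be reached in time less than $\pi$. But the extremal has yet to run through the whole of $\Gamma_k$, which lasts $v>\pi$. This is a contradiction.

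Hence $\chi=\chi^\pm$. In case (i), $\Psi_m=\pi-\chi$ and (9) gives the time $mv+2\varphi$. In case (ii), $\Psi_m=\pi+\chi$ and the time is $mv$ for both $\chi^+$ and $\chi^-$, with $\sin(v/2)=\cos(\pi/2m)/c$. The first arc lasts $v/2+\varphi$. The last one lasts $v/2+\varphi$ in case (i) and $v/2-\varphi$ in case (ii). ∎

### B.4 Proof of Theorem 2

Put $q^+=p_{m-1}(\chi^+)$. The arcs of $\mathcal F_1$ start at heights $q\le q^+$, and those of $\mathcal F_2$ at heights $q>q^+$.

**Lemma 5.** **(a)** *An extremal in a gap is not optimal at the point of $\ell_\chi$ where $p=\min(p_k(\chi),-c)$.*

**(b)** *An arc of $\mathcal F_2$ is not optimal at a point of $\Sigma$ with $q=q^+$.*

**(c)** *No extremal is optimal beyond $P_S$.*

**Proof.** In (a), if $p_k(\chi)<-c$ then $\chi<0$ by (G2), and Lemma 2(a) applies. Otherwise the point lies on the optimal trajectory $\chi^-$ to $P_S$. In (b) the point lies on the optimal trajectory $\chi^+$, before $Z_m(\chi^+)$. In both situations optimality would give, by concatenation, an optimal trajectory to $P_S$ whose first switching time is not $t_1(\chi^\pm)$. This contradicts Theorem 1.

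In (c), we may apply $J$ separately to the parts before and after $P_S$. So we may assume that the control passes from $1$ to $-1$ at $P_S$, and use Lemma 2(b). ∎

*Step 1: two candidates.* Stop each extremal at the first point where Lemma 4 or Lemma 5 applies. Every optimal trajectory is an initial part of a stopped extremal.

Let $z=(p,q)\in\Sigma$ with $p<-c$, so that $q>-c$. A stopped extremal passing through $z$ with $u=-1$ is on an arc $J\Gamma_j(\chi)$ with $p_j(\chi)=q$. Its index is in $\mathcal F_0$, so it is determined by $q$. One passing through $z$ with $u=1$ is on an arc of $\mathcal F_1$ if $q\le q^+$, and of $\mathcal F_2$ if $q>q^+$. Its index is determined by $p$. Since $v<2\pi$, there is at most one candidate for each sign of $u$.

*Step 2: the difference of the two times.* Fix a gap $]\chi_0,\chi_1[$. Write $Z_k(\chi_0)=(\bar p,\bar q)$ and $q_1=p_{k-1}(\chi_1)$. Thus $\bar p<-c$, and $q_1=-c$ for $I$, while $q_1=q^+$ for $I'$.

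By (G1), $q=p_{k-1}(\chi)$ is a diffeomorphism from the gap onto $]q_1,\bar q[$. By (G2), $p_k(\chi)>\bar p$ in the gap. Consider
$$\mathcal R=\big\{(p,q)\in\Sigma:\ q_1<q<\bar q,\ \ \bar p\le p\le\min\big(p_k(\chi(q)),-c\big)\big\}.$$

Each point of $\mathcal R$ lies on a segment $\ell_\chi$, which reaches it at a time $\tau_-$. It also lies on a vertical arc, which reaches it at a time $\tau_+$. For $I$ this is an arc of $\mathcal F_1$ or its limit $\Gamma_m(\chi^+)$. For $I'$ it is an arc of $\mathcal F_2$ or its limit $\Gamma_m(\chi^-)$. Indeed these arcs cover $\bar p\le p\le-c$ and start at heights at least $\bar q$.

The functions $\tau_\pm$ are continuous and are given explicitly by (4). By Step 1 and Theorem 1, the minimum time on $\mathcal R$ is $\min(\tau_+,\tau_-)$.

Put $\delta=\tau_--\tau_+$, and label by $\pm$ the data of the two arcs. By (7), $X^\mp\tau_\pm=1-2\sigma|L_1^\pm|/h^\pm$. By (8), in the interior of $\mathcal R$,
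$$\partial_p\delta=\frac{|L_1^+|}{c\,h^+|y_2|}>0,\qquad \partial_q\delta=\frac{|L_1^-|}{c\,h^-|y_2|}>0 . \tag{13}$$
The first formula excludes the abnormal chord $h^+=0$, which can cross the interior only in Case A. The second holds on the side $p=\bar p$ as well.

*Step 3: the curve $\delta=0$.* Consider a horizontal section of $\mathcal R$. At its right end $\delta>0$, by Lemma 5(a). If its left end is on $\partial\Sigma$, then $\delta=V(\pi-d)-W<0$ there, by Lemma 4. Otherwise the left end is on the side $p=\bar p$. Along that side $\delta$ increases with $q$ and tends to $0$ at $(\bar p,\bar q)$, so again $\delta<0$.

Hence $\delta$ has exactly one zero $p=\kappa(q)$ on each section, and this zero is interior to $\mathcal R$. By (13), $\kappa$ is continuous and strictly decreasing, with
$$\kappa'=-\frac{|L_1^-|\,h^+}{|L_1^+|\,h^-}.$$
This expression is continuous also across the abnormal chord, so $\kappa$ is $\mathcal C^1$.

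As $q\uparrow\bar q$, the inequalities $\bar p<\kappa(q)<p_k(\chi(q))$ give $\kappa\to\bar p$. As $q\downarrow q_1$, $\kappa$ tends to some $p_\infty\le-c$. For $I$, the point $(p_\infty,-c)$ is in $\Sigma$, so $p_\infty=-c$. For $I'$, suppose $p_\infty<-c$. By continuity an arc of $\mathcal F_2$ would reach $(p_\infty,q^+)$ at the same time as the optimal trajectory $\chi^+$, contradicting Lemma 5(b).

So $\kappa$ maps $]q_1,\bar q[$ onto $]\bar p,-c[$. The closure of its graph is the arc $K$ for the gap $I$, and $K'$ for the gap $I'$.

*Step 4: proof of (a) and (c).* Each segment $\ell_\chi$, and each arc of the corresponding deep family with $p>\bar p$, meets the graph of $\kappa$ once. It is optimal at that point, and by (13) it is not optimal afterwards.

At $Z_k(\chi_0)$ both candidates of Step 1 are the extremal $\chi_0$, which is therefore optimal there. It is not optimal afterwards, because $\delta<0$ on the side $p=\bar p$, or by the first claim of Lemma 4. The extremals $\chi^\pm$ are optimal exactly until $P_S$.

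This accounts for all the extremals. None meets $\mathcal K$ earlier, since every optimal trajectory reaching a point of $\mathcal K$ loses optimality there. This proves (a). An optimal trajectory goes beyond an $(m+1)$-th switching only if $-\alpha<\chi<\xi$, and these extremals do. With Theorem 1 this gives (c).

*Step 5: proof of (b).* The points of $\mathcal K$ have been dealt with. Suppose that two different optimal trajectories reach $z\notin\mathcal K$. Prolong one of them until it meets $\mathcal K$, and attach the same prolongation to the other. We obtain two optimal trajectories to a point of $\mathcal K$ with the same final control.

By Step 1 that point is $P_S$. By Theorem 1 we are in Case C, and the two trajectories are $\chi^-$ and $\chi^+$. These merge at $Z_m(\chi^+)$ or at its image under $J$, where they arrive with opposite controls. So $z$ lies on their common final arc. ∎

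**Proof of Corollary 1.** Consider the curve $Z_{k+1}=(p_{k+1},p_k)$. If $Z_{k+1}'=\mu_+X^++\mu_-X^-$, then (8) gives
$$p_k'\,p_{k+1}'=-4\sigma^2c^2y_2^2\,\mu_+\mu_- .$$
So $D_kD_{k+1}>0$ implies local optimality, and the converse holds where $y_2\ne0$.

If $\tan\alpha<\sin\frac{\pi}{2k+2}$, then $(k+1)\eta<\pi/2$ and Lemma 3(a) applies. Otherwise $k+1\in\{m,m+1\}$ by (12). If $k+1=m$, local optimality fails at $\chi=0$, where $D_m\le0<D_{m-1}$ and $y_2<0$. If $k+1=m+1$, it fails at the negative values of $\chi$ in $I$. ∎

### B.5 Proof of Theorem 3

Now $m=1$. We use two results of [2], namely Proposition 2 and item T12 of Theorem 1, with the accompanying remark for $\alpha=\pi/4$:

- The optimal trajectories to $P_S$ have one switching and last $2\pi$. One of them runs along the chord $p=-c$.
- The optimal trajectories to points of $\Omega^-_{\rm nasty}$ are bang-bang.

If $h\ge c$, then $L_1=h\sigma+wc\cos(t-\bar t)$ vanishes at most once per turn, and only when $y$ is on the equator. An optimal bang-bang trajectory with $h\ge c$ therefore stays on the circles $p=\pm c$ and $q=\pm c$, which miss $\Omega^-_{\rm nasty}$.

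There remain the extremals of Lemma 1, with $\chi<\chi^-$ or $\chi>\chi^+$. If $\alpha=\pi/4$, those with $\chi>0$ have $\chi+\eta=\pi/2$. They reach $P_S$ along the same circles and then lose optimality, as in Lemma 5(c), so we discard them. For the others, $D_1=2\tan\eta\cos^2(\chi+\eta)>0$.

On $[-\alpha,\chi^-[$ we have $\pi\le4\eta<2\pi$, so Lemma 3(b), whose proof did not use $\alpha<\pi/4$, applies to $D_2$. Moreover
$$D_2(-\alpha)=4\tan\alpha\,(1-2\sigma^4),$$
and $D_2<0$ near $\chi^-$, where $\pi<\Psi_2<2\pi$. So $\xi$ is well defined, and $D_2$ has the same signs as $D_{m+1}$ in Section B.1.

Let $\mathcal F_0$ consist of the indices $(1,\chi)$ with $\chi<\chi^-$. Let $\mathcal F_1$ consist of the indices $(1,\chi)$ with $\chi>\chi^+$ and $(2,\chi)$ with $\chi\le\xi$, omitting the discarded extremals. There is one gap, $I=\,]\xi,\chi^-[$, with $k=2$.

For $h>0$ we have $\pi/2<\chi+\eta<\pi$ if $\chi>\chi^+$, and $\pi/2<\chi+3\eta<3\pi/2$ if $\chi<\chi^-$. By (5), the deep arcs start in the interior of $\Sigma$, the arcs of $\mathcal F_0$ contain their exit points, and (G1), (G2) hold.

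The function $V$ is now defined on $[2\alpha,\pi]$. This suffices, since $d<\pi-2\alpha$ for the arcs with $k=1$, and $d<\alpha<\pi/3$ for those with $k=2$. Both $V(\pi-d)$ and $W$ tend to $2\pi$ as $d\to0$. The proof of Lemma 4 applies with $\chi_*=\chi^-$, where $g(\chi_*)$ is understood as a limit. Lemma 5(a) also holds, because the concatenation in its proof would have two switchings.

Steps 1–5 of Section B.4, for the gap $I$ and the points of $\Omega^-_{\rm nasty}$, use only these facts. They give the arc from $Z_2(\xi)$ to $P_S$, the number of optimal trajectories at each point, and the last assertion of the theorem. ∎
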